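# Optically designed Kardar–Parisi–Zhang phase dynamics in infinite one- and two-dimensional polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardar–Parisi–Zhang (KPZ) physics needs a condensate that stays stable as it is made larger. In planar microcavities the exciton reservoir usually prevents this, and the existing remedies are a finite pump spot or a two-stripe channel supported by simulations. We prove that static non-resonant pump patterns remove the instability at infinite size and at all wavelengths, in a range of powers above threshold. Six stripes give a continuous channel with freely chosen phase diffusion whenever the polariton interaction or the momentum-dependent loss is nonzero. If both vanish, no channel is stable with positive diffusion at threshold. For every material, periodic pumps give a stable two-dimensional condensate with any prescribed KPZ anisotropy, of either sign. Under an explicit condition, met by standard GaAs parameters, a weak cosine grating suffices.

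---

The KPZ equation [1] describes the large-scale fluctuations of growing interfaces, and also the phase of a driven-dissipative condensate [2,3]. Its universal behavior is asymptotic, so it requires an extended state that is stable at arbitrarily long wavelengths. In two dimensions the outcome depends on the anisotropy $\Gamma=\lambda_y\nu_x/(\lambda_x\nu_y)$ of the nonlinear and diffusion coefficients. For $\Gamma>0$ one expects isotropic KPZ scaling. For $\Gamma<0$ the nonlinearity is marginally irrelevant, and algebraic order has been predicted [2,4].

Non-resonantly pumped polaritons face a basic obstacle. The condensate depletes the repulsive reservoir that feeds it, which produces an effective attraction and a modulational instability [5,6]. Etched lattices avoid this through a negative mass [7,8]. Optically induced chains have been studied in a tight-binding model [9], and a tunable anisotropy has been proposed under resonant parametric pumping [10].

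Two recent works treat planar cavities. Misko, Starkova and Lagoudakis [11] found one-dimensional KPZ scaling in simulations of a condensate held between two pump stripes. They used one set of material parameters and lengths up to 700 µm, and explained the stability by omitting the reservoir locally from the homogeneous formulas. Fontaine *et al.* [12] reported two-dimensional scaling under a 60 µm spot, where the finite size keeps the condensate stable. Can light alone stabilize an infinite condensate, in any material and in both dimensions?

In this Letter we show that it can. The pumped mode $\phi$ is non-Hermitian and responds to density changes through integrals of $\phi^2|\phi|^2$, so the contributions of different stripes carry phases and can cancel. It is known that mode structure modifies the amplitude–phase coupling of lasers [13,14], and that the coupling of pump spots rotates in phase with their distance [15]. We prove that the pump shape controls the relevant integrals completely, while $\phi$ remains the mode of highest gain.

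We use the model of Ref. [11]:

$$
\begin{aligned}
i\partial_t\psi&=\Big[-\kappa\nabla^2+g_{pol}|\psi|^2+g(n_a+n_i)+\tfrac i2(Rn_a-\gamma_0)\Big]\psi+i\xi,\\
\partial_tn_a&=-(\gamma_a+R|\psi|^2)n_a+Wn_i,\qquad
\partial_tn_i=-(\gamma_i+W)n_i+P(\mathbf r).
\end{aligned}\tag{1}
$$

Here $\kappa=\hbar/2m-i\gamma_2/4$ contains the mass and the momentum-dependent loss. The white noise $\xi$ has strength $2\xi_0^2$. A *material* is any choice of $m,g,R,W,\gamma_0,\gamma_a>0$ and $g_{pol},\gamma_2,\gamma_i\ge0$.

We call a steady state *stable* if the noiseless linearization of Eq. (1), reservoirs included, has its spectrum in $\operatorname{Re}\sigma<0$ at every wave vector, apart from one simple Goldstone zero. To leading order in gradients and noise, its phase obeys

$$
\partial_t\theta=\sum_j\Big[\nu_j\partial_j^2\theta+\frac{\lambda_j}{2}(\partial_j\theta)^2\Big]+\sqrt{2D}\,\eta ,\tag{2}
$$

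where $j$ runs over the extended directions.

For a pump independent of $x$, let $\Omega$ be the condensate frequency. For any transverse profile and any power, Supplementary Information (SI) II gives

$$
\nu_x=\frac{\gamma_2}{4}+\frac{\hbar}{m}u,\qquad
\lambda_x=-\frac\hbar m+\gamma_2u,\qquad
u=-\frac{\partial\Omega}{\partial\gamma_0}\Big|_P .\tag{3}
$$

A uniform pump returns the formulas of Ref. [11]. For a structured pump, $u$ belongs to the whole transverse mode and cannot be evaluated locally.

To control $u$ we work near threshold. Define

$$
V=\frac{WP}{\gamma_a(W+\gamma_i)},\qquad c=g\Big(1+\frac{\gamma_a}{W}\Big)+\frac{iR}{2},\qquad H=-\kappa\nabla^2+cV .
$$

Let $z$ be the eigenvalue of $H$ with the largest imaginary part. Threshold means $\operatorname{Im}z=\gamma_0/2$. Normalize the mode by $\int\phi^2=1$, integrating over the cross-section or unit cell, and set

$$
B=\int\phi^2|\phi|^2,\qquad M=\int V\phi^2|\phi|^2,\qquad S=\int V\phi^2,
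$$

$$
f(\sigma)=ig_{pol}B+\frac{(R/2-ig)RM}{\gamma_a+\sigma},\qquad \Lambda=f(0),\qquad u_0=\frac{\operatorname{Im}\Lambda}{2\operatorname{Re}\Lambda}.\tag{4}
$$

Write the leading band as $i[z(\mathbf q)-z]=\sum_j\Delta_jq_j^2+O(q^4)$. Along an unstructured direction $\Delta_x=i\kappa$.

**Stability criterion** (SI III). Let $P$ be at threshold, with a leading mode that is nondegenerate in the sense of SI I. Assume:

- (a) $\operatorname{Im}(cS)>0$ and $\operatorname{Re}\Lambda>0$;
- (b) $\operatorname{Re}(\Delta_j\bar\Lambda)>0$ for each $j$;
- (c) if $\gamma_2=0$ and $P$ is independent of $x$, then $\inf_{\omega\ge0}\operatorname{Re}f(-i\omega)>0$.

Then, for all sufficiently small $p>0$, the pump $(1+p)P$ supports a stable condensate with

$$
\nu_j-\tfrac i2\lambda_j=\Delta_j(1-2iu_0)+O(p).\tag{5}
$$

The theorems below refer to this range of powers. All pumps are smooth and nonnegative, and "prescribed" means attained within any chosen tolerance.

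**Theorem 1 (continuous channels).** *If $g_{pol}>0$ or $\gamma_2>0$, six parallel stripes give a stable, $x$-independent condensate with any prescribed $\nu_x>0$. Three stripes suffice if $\gamma_2>0$. If $g_{pol}=\gamma_2=0$, every $x$-independent pump with a nondegenerate leading mode obeying (a) gives an unstable condensate, unless $\nu_x\to0$ at threshold.*

For $\gamma_2=0$ the construction makes $M$ as small as desired relative to $B$. The reservoir feedback then cancels between the stripes. The polariton interaction saturates the gain by reshaping the mode.

**Theorem 2 (two dimensions).** *For every material, a periodic pump $P_1(x)+P_2(y)$ gives a stable condensate filling the plane, with $\nu_x,\nu_y>0$ and any prescribed real ratios $\lambda_x/\nu_x$ and $\lambda_y/\nu_y$. If $g_{pol}>0$ or $\gamma_2>0$, any prescribed $\Gamma<1$ is also obtained with a periodic pump depending on $y$ only.*

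Both signs of $\Gamma$ are therefore available even in a fluid that is translation invariant along one axis. These constructions (SI IV) use finely tuned stripes. For many materials a much simpler pump works (SI V).

**Theorem 3 (weak grating).** *Let $P\propto1+\epsilon(\cos Qx+\cos Qy)$, and define*

$$
\alpha_0=\frac2R\Big(g-g_{pol}\frac{\gamma_a}{\gamma_0}\Big),\qquad
\alpha_1=\frac{2g}{R}\Big(1+\frac{\gamma_a}{W}\Big),\qquad
\mu=\frac{4m|c|\gamma_0\epsilon}{\hbar RQ^2}.
$$

*Take $\epsilon,\mu>0$ sufficiently small, and then $\gamma_2\ge0$ sufficiently small. The condensate is stable if $\alpha_0\alpha_1<1$ and unstable if $\alpha_0\alpha_1>1$. Its coefficients are isotropic, and to leading order*

$$
\nu=\Delta_0(1-\alpha_0\alpha_1),\qquad
\lambda=-2\Delta_0(\alpha_0+\alpha_1),\qquad
\Delta_0=\frac{\hbar^2Q^2}{2m^2\gamma_0\epsilon(1+\alpha_1^2)}.\tag{6}
$$

The GaAs parameters of Ref. [11] give $\alpha_0\simeq0.49$ and $\alpha_1\simeq0.76$, so $\alpha_0\alpha_1\simeq0.37$. For this material at $\gamma_2=0$, a uniform pump is unstable at threshold, whereas an arbitrarily shallow grating of suitable period is stable.

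In conclusion, neither etching, finite size nor momentum-dependent loss is needed to obtain a stable polariton fluid with KPZ phase dynamics. The pump alone selects the sign of the two-dimensional anisotropy. It can also bring a stable channel arbitrarily close to the inviscid point $\nu=0$, a possibility raised in Ref. [11]. What we prove is stability and the values of the coefficients. The scaling exponents follow from Eq. (2) by the usual universality argument and are not derived here.

---

# Supplementary Information

## I. Profiles and spectral bounds

Let $h=-\kappa\partial_y^2+cV(y)$, with $V\ge0$ smooth.

A *channel profile* is a compactly supported $V$ for which $h$ has an algebraically simple eigenvalue $z$ with $\operatorname{Im}z>0$. The remaining spectrum must lie in $\operatorname{Im}\zeta\le\operatorname{Im}z-\delta$ for some $\delta>0$.

A *periodic profile* is an even periodic $V$ with three properties:

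1. The largest imaginary part of the Bloch spectrum is attained only at the zone center or only at the zone edge, by a simple eigenvalue $z$.
2. With $q$ measured from that point, $i[z(q)-z]=\Delta q^2+O(q^4)$ and $\operatorname{Re}\Delta>0$.
3. For some $\delta>0$, the resolvent is bounded for $\operatorname{Im}\zeta\ge\operatorname{Im}z-\delta$ and large $|\zeta|$.

The leading mode is *nondegenerate* if $V$ is one of these profiles or a sum $V_1(x)+V_2(y)$ of periodic profiles. Since $h$ is complex symmetric, simplicity gives $\int\phi^2\neq0$ and $\delta z=c\int\delta V\phi^2$. The rescaling $V\to a^2V(ay)$ multiplies the spectrum by $a^2$, so a positive $\operatorname{Im}z$ can be given any positive value.

**Large eigenvalues.** We use the Birman–Schwinger method, as in Ref. [16]. Write $\zeta=\kappa k^2$ with $\operatorname{Im}k>0$, and let $\operatorname{Im}\zeta\ge\delta$. The free resolvent obeys $\|G_0\|\le1/\delta$. Also $|\zeta-\kappa(\operatorname{Re}k)^2|\ge\delta$, which implies $\operatorname{Im}k\ge\delta/(2|\kappa k|)$. The Schur test gives

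$$
\|V^{1/2}G_0V^{1/2}\|\le\frac1{2|\kappa k|}\sup_y\int V(y')e^{-\operatorname{Im}k\,|y-y'|}dy'.\tag{S1}
$$

This is $O(1/|k|)$ for integrable $V$. For a fixed compactly supported $V$ repeated with period $L$, it is $O(1/|k|+1/\delta L)$. The Born series therefore bounds the resolvent at large $|\zeta|$, uniformly in large $L$.

**Gap property.** A nondegenerate leading mode satisfies:

- (G1) For $|\mathbf q|\le q_1$, the resolvent on the complement of the leading band is uniformly bounded in a half-plane $\operatorname{Im}\zeta\ge\operatorname{Im}z-\delta$.
- (G2) For each $q_2>0$, the full resolvent is uniformly bounded for $|\mathbf q|\ge q_2$ in such a half-plane, with $\delta$ depending on $q_2$.

For one profile this follows from the large-$|\zeta|$ bound and compactness. For a sum of two, we use the Gearhart–Prüss theorem [17]: a Hilbert-space semigroup whose generator has a uniformly bounded resolvent on $\operatorname{Re}\sigma>0$ decays exponentially. It converts (G1) and (G2) into semigroup bounds for each factor. These multiply under the tensor product, and a Laplace transform returns (G1) and (G2).

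## II. Reduction to the KPZ equation

We apply phase reduction [18] to an $x$-independent state $\psi_0(y)e^{-i\Omega t}$ whose Goldstone zero is simple and isolated. Let $\mathcal L$ be the real-linear linearization of all three equations (1). Let $\ell$ be its left null functional, normalized by $\ell(i\psi_0)=1$.

Put $\psi=e^{i\theta-i\Omega t}(\psi_0+\psi_1)$. Collect $\psi_1$ and the reservoir corrections in $U_1$, which is of second order in gradients. To that order,

$$
\theta_t\,i\psi_0=\mathcal LU_1+i\kappa(i\theta_{xx}-\theta_x^2)\psi_0+\xi ,
$$

where a phase has been absorbed in $\xi$. Applying $\ell$ gives

$$
\theta_t=\Big[\frac{\gamma_2}4-\frac\hbar{2m}\ell(\psi_0)\Big]\theta_{xx}-\Big[\frac\hbar{2m}+\frac{\gamma_2}4\ell(\psi_0)\Big]\theta_x^2+\ell(\xi).
$$

Differentiating the stationary equations with respect to $\gamma_0$ gives

$$
\mathcal L\,\partial_{\gamma_0}U+(\partial_{\gamma_0}\Omega)\,i\psi_0-\tfrac12\psi_0=0 .
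$$

Hence $\ell(\psi_0)=2\partial_{\gamma_0}\Omega=-2u$, which proves Eq. (3). If $\ell$ acts on the field as $\operatorname{Re}\int\bar l\,\psi\,dy$, then $2D=\xi_0^2\int|l|^2dy$.

The coefficients have an exact deterministic meaning, which we also use in periodic directions. The Goldstone branch is $\sigma=-\sum_j\nu_jq_j^2+\dots$. A steady state with phase gradient $\mathbf q$ has frequency shift $-\frac12\sum_j\lambda_jq_j^2+\dots$.

## III. Stability analysis near threshold

Let $\mathbf q$ be the Bloch vector and $k_x$ the wave number along the unstructured direction, where these exist. Set

$$
d=i\kappa k_x^2+i[z(\mathbf q)-z],\qquad\tau=k_x^2+|\mathbf q|^2 .
$$

Then $\operatorname{Re}d\ge0$.

**Steady state.** The reservoirs are $n_i=\gamma_a(1+p)V/W$ and $n_a=(1+p)V/(1+R|\psi_0|^2/\gamma_a)$. The remaining equation is real-analytic from the Sobolev space $H^2\subset L^\infty$ to $L^2$. Lyapunov–Schmidt reduction at the simple eigenvalue gives $\psi_0=\sqrt N[\phi+O(N+|p|)]$, with

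$$
i(\operatorname{Re}z-\Omega)+ipcS+N\Lambda=O(N^2+p^2).\tag{S2}
$$

By (a), there is a branch with $N=p\operatorname{Im}(cS)/\operatorname{Re}\Lambda+O(p^2)>0$. Along it, $p$, $\Omega$ and $\psi_0/\sqrt N$ are analytic in $N$.

A phase gradient adds $d$ to the left side of Eq. (S2). At fixed $p$, the real part gives $\delta N=-\operatorname{Re}d/\operatorname{Re}\Lambda$. The imaginary part gives $\delta\Omega=\operatorname{Im}[d(1-2iu_0)]$, up to $O(N\tau)$ at first order in $\tau$. This is the value of $\lambda_j$ in Eq. (5).

**Reduction of the spectrum.** Let $v_\pm e^{\sigma t}$ be the perturbations of $\psi$ and $\bar\psi$ in the rotating frame. The inactive reservoir relaxes independently. For $\operatorname{Re}\sigma\ge-\delta$, with $\delta<\min(\gamma_a,W)/2$, the active reservoir is eliminated exactly:

$$
\delta n_a=-\frac{Rn_a(\bar\psi_0v_++\psi_0v_-)}{\sigma+\gamma_a+R|\psi_0|^2}.
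$$

The operator acting on $v_+$ is then $\sigma+i\kappa k_x^2+i(H(\mathbf q)-z)$, and its conjugate counterpart acts on $v_-$. All other terms have norm $O(N)$, uniformly in $\sigma$, $k_x$ and $\mathbf q$.

By (G2), the region $|\mathbf q|\ge q_2$ is stable for small $N$. For $|\mathbf q|\le q_1$, (G1) lets us invert the complement of the leading band. This is uniform in $k_x$, because $\operatorname{Re}(i\kappa)\ge0$. The spectrum in $\operatorname{Re}\sigma\ge-\delta$ thus consists of the zeros of $F=\det\mathcal M$, where

$$
\mathcal M=\begin{pmatrix}\sigma+d+Nf&Nf\\N\bar f&\sigma+\bar d+N\bar f\end{pmatrix}+O\big(N(N+|\mathbf q|^2)\big)\tag{S3}
$$

and $\bar f(\sigma)=\overline{f(\bar\sigma)}$. The first-order shifts of the potential and frequency cancel by Eq. (S2). Reflection symmetry of the periodic profiles makes $\mathcal M$ even in each $q_j$. Every zero lies within $O(N)$ of $-d$ or $-\bar d$.

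**Long waves.** Near the origin, $F$ is analytic in $(\sigma,k_x^2,q_j^2,N)$ with real coefficients. The Weierstrass preparation theorem writes it as a nonvanishing factor times $\sigma^2+A_1\sigma+A_0$.

At $N=0$ we have exactly $F=(\sigma+d)(\sigma+\bar d)$. At $\tau=0$, phase invariance gives $A_0=0$. Combining these facts with Eq. (S3),

$$
\begin{aligned}
A_1&=2\operatorname{Re}d+2N\operatorname{Re}\Lambda+O\big(N(N+\tau)\big),\\
A_0&=|d|^2+2N\operatorname{Re}(\Lambda\bar d)+O\big(N\tau(N+\tau)\big).
\end{aligned}
$$

By (a) and (b), both are positive for small $N$ and $0<\tau\le\tau_0$, with $\tau_0$ independent of $N$. Both roots are therefore damped. At $\tau=0$ they are $0$ and $-A_1$. The Goldstone root is $-A_0/A_1$ to first order in $\tau$, which gives $\nu_j$ in Eq. (5).

**Short waves.** Let $\tau\ge\tau_0$. If $\gamma_2>0$, or if there is no unstructured direction, $\operatorname{Re}d$ has a positive lower bound and stability follows.

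Otherwise take $|\mathbf q|\le q_2$ with $q_2$ small, and put $\omega=\hbar k_x^2/2m$. Now $d-\bar d$ is bounded away from zero, so the off-diagonal entries shift the zeros only by $O(N^2)$. The zeros are

$$
\sigma=-d-Nf(-i\omega)+O\big(N(N+q_2^2)\big)\tag{S4}
$$

and its conjugate, uniformly in $k_x$. Choosing first $q_2$ and then $N$ small, (c) gives $\operatorname{Re}\sigma<0$. This proves the criterion. ∎

**The obstruction in Theorem 1.** Let $g_{pol}=\gamma_2=0$. Then $\nu_x\to\hbar u_0/m$ at threshold, so $u_0<0$ gives a long-wave instability. If $u_0>0$, we use

$$
\operatorname{Re}f(-i\omega)=\gamma_a\operatorname{Re}\Lambda\;\frac{\gamma_a-2u_0\omega}{\gamma_a^2+\omega^2}.
$$

At $\mathbf q=0$, Eq. (S4) then gives growth for any fixed $\omega>\gamma_a/2u_0$ and small $N$. This is the asymmetric-gain mechanism known from semiconductor lasers [19]. Only $u_0=0$ remains. ∎

## IV. Construction of the pump profiles

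Write $X=(B,M)\in\mathbb C^2$.

**Lemma 1 (two seed stripes).** *There are two single-stripe channel profiles with the same $z=\kappa k^2$, where $\operatorname{Re}k,\operatorname{Im}k>0$, and with linearly independent $X_1,X_2$. Both have $\operatorname{Im}(cS)>0$ and $\Lambda\ne0$, also after rescaling.*

*Proof.* Start from $V=V_0\operatorname{sech}^2y$ with $V_0$ large. Define $s$ by $\kappa s(s+1)=-cV_0$ and $\operatorname{Re}s>0$. Since $0<\arg(c/\kappa)<\pi$, we have $\operatorname{Im}s<0$.

The hypergeometric solution of this potential [20] holds for complex $s$. It gives the simple eigenvalues $z_j=-\kappa(s-j)^2$ for integers $0\le j<\operatorname{Re}s$. For $j\ge1$,

$$
\operatorname{Im}(z_j-z_0)=j\Big[\frac\hbar m\operatorname{Im}s-\frac{\gamma_2}{4}(2\operatorname{Re}s-j)\Big]<0 .
$$

The leading mode is therefore $\operatorname{sech}^sy$, with $k=is$ and $z=cV_0+\kappa s$. The formula $\int\operatorname{sech}^{2a}y\,dy=\sqrt\pi\,\Gamma(a)/\Gamma(a+\frac12)$ shows that $B\ne0$ and

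$$
\frac MB=V_0\frac{s+\operatorname{Re}s}{s+\operatorname{Re}s+\frac12},\qquad S=V_0\frac{s}{s+\frac12}.
$$

Thus $M/B$, $S$ and $z/c$ all equal $V_0[1+o(1)]$. In particular $\operatorname{Im}z$, $\operatorname{Im}(cS)$ and $\operatorname{Re}(\Lambda/B)$ are positive, and they stay positive under rescaling. A smooth cutoff at large $|y|$ changes these quantities arbitrarily little. By Eq. (S1) it preserves the gap, so we have a channel profile.

We now change $M/B$ at fixed $z$. On an interval $I$ to the right of the support, $\phi\propto e^{iky}$. There $\phi^2$, $\phi^3\bar\phi$ and their conjugates are four distinct exponentials. Hence some real $\delta V$ supported in $I$ has

$$
\int\delta V\phi^2=0,\qquad Y=\int\delta V\phi^3\bar\phi\ne0 .
$$

To first order $\delta z=0$. Since $M/B$ does not depend on normalization, we may take $\delta\phi=0$ to the left of $I$. On the remaining half-line, $\kappa(\delta\phi''+k^2\delta\phi)=c\,\delta V\phi$. Integration by parts gives $\delta M=Y$ and

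$$
\delta B=\int(3\phi^2\bar\phi\,\delta\phi+\phi^3\delta\bar\phi)
=-Y\Big[\frac{3c/\kappa}{(2k-\bar k)^2-k^2}+\frac{\bar c/\bar\kappa}{9k^2-\bar k^2}\Big].
$$

Put $t=\bar k/k$, which stays away from $1$. Using $M/B\simeq z/c\simeq V_0$,

$$
\frac BY\,\delta\Big(\frac MB\Big)=1+\frac{3}{(1-t)(3-t)}+\frac{t^2}{9-t^2}+o(1)=\frac{6}{(1-t)(3+t)}+o(1)\neq0 .
$$

Two further real perturbations supported in $I$ move $z$ in independent directions. These rank conditions are open. They survive the addition of a small positive pedestal covering the stripe and $I$, after which perturbations of both signs keep $V\ge0$. The implicit function theorem gives a curve of profiles with constant $z$ and nonconstant $M/B$. ∎

**Lemma 2 (pairing).** *Let $V_1,V_2$ be channel profiles with the same $z=\kappa k^2$, where $\operatorname{Re}k\ne0$, and let $w\in\mathbb C\setminus\{0,-1\}$. Along a sequence $L\to\infty$ there are channel profiles $\tilde V_1(y)+\tilde V_2(y-L)$ with leading eigenvalue exactly $z$, such that $\tilde V_j\to V_j$ and*

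$$
X\to\frac{X_1+w|w|X_2}{(1+w)|1+w|},\qquad S\to\frac{S_1+wS_2}{1+w}.\tag{S5}
$$

*If $V_2$ is the mirror image of $V_1$ and $w=1$, they can be chosen symmetric about $L/2$.*

*Proof.* Let $e_1$ be the solution for $V_1$ equal to $e^{-iky}$ on the left. On the right it is $a_1e^{-iky}+b_1e^{iky}$. Let $e_2$ be the solution for $V_2$ equal to $e^{iky}$ on the right. On the left it is $a_2e^{iky}+b_2e^{-iky}$.

Eigenvalues are the zeros of $a_j$ as a function of $k$, with multiplicity. At our eigenvalue $b_j\ne0$, and the Wronskian identity gives $a_j'=-i\int e_j^2/b_j$. The eigenvalues of the pair are the zeros of

$$
a_1a_2-b_1b_2e^{2ikL}.\tag{S6}
$$

Choose $\rho$ with $\rho^2\int e_2^2=w\int e_1^2$. At the fixed value of $k$, tune the profiles so that

$$
a_1=\rho\,b_2e^{ikL},\qquad a_2=\rho^{-1}b_1e^{ikL}.\tag{S7}
$$

This is possible for large $L$. On an interval where $V_j$ is positive and nonconstant, $e_j^2$ cannot have constant phase. Otherwise the eigenvalue equation would force $\operatorname{Im}[(cV_j-z)/\kappa]=0$ there, making $V_j$ constant. Two real bumps in that interval therefore move $a_j$ in independent directions. The implicit function theorem solves Eq. (S7) with amplitudes $O(|e^{ikL}|)$, which preserves positivity.

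Equation (S7) says that $e_1(y)=\rho e_2(y-L)$ between the profiles. So $z$ is an exact eigenvalue. Its eigenfunction is proportional to $\phi_1+\sqrt w\,\phi_2(\cdot-L)+o(1)$ in $L^2\cap L^\infty$, which gives Eq. (S5).

It remains to show that this eigenvalue leads. Equation (S1) excludes large eigenvalues. By Rouché's theorem, Eq. (S6) has exactly two zeros with $\operatorname{Im}\zeta\ge\operatorname{Im}z-\delta$, for a small fixed $\delta$. Expanding $a_j$ about $k$ locates the second one at

$$
k'-k\simeq-\frac{a_1}{a_1'}-\frac{a_2}{a_2'}\simeq-\frac{ib_1b_2(1+w)}{\rho\int e_2^2}\,e^{ikL},
$$

with vanishing relative error. Hence $z'-z=Ce^{ikL}[1+o(1)]$ with $C\neq0$. Since $\operatorname{Re}k\ne0$, we can choose $L\to\infty$ with $Ce^{ikL}$ negative imaginary. Then $z$ is simple and leading.

In the mirror case take $\rho=1$ and mirror-image tunings. The two equations (S7) then coincide. ∎

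**Lemma 3 (complete control).** *Three stripes multiply a seed vector $X_j$ by any prescribed phase and a positive factor. Six stripes give any prescribed nonzero $X\in\mathbb C^2$, up to a positive factor. In both cases $\operatorname{Im}(cS)>0$.*

*Proof.* Pairing two copies of a seed with $w=1$ gives $X_j/2$. Pair the seed with this doublet using $w=-1+\varepsilon e^{-i\chi}$. Equation (S5) gives

$$
X=\frac{e^{i\chi}}{2\varepsilon^2}\,X_j\,[1+O(\varepsilon)].
$$

At fixed $\varepsilon$, $S\to S_j$ when first the inner and then the outer separation is taken large. This proves the first claim.

Write a target vector as $c_1X_1+c_2X_2$, changing it slightly if necessary so that $c_1c_2\ne0$. Build triplets with the phases of $c_1$ and $c_2$, and pair them with the $w>0$ that gives the correct ratio of moduli. The resulting $S$ is arbitrarily close to a convex combination of $S_1$ and $S_2$. ∎

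**Proof of Theorem 1.** Rescale the seeds to threshold, and let $u_*$ correspond to the desired $\nu_x>0$ in Eq. (3).

If $\gamma_2>0$, note that $\Lambda$ is linear in $X$. Three stripes therefore give $\arg\Lambda\simeq\arctan2u_*$, and conditions (a) and (b) hold.

If $g_{pol}>0$, choose six stripes with $X$ close to a positive multiple of $(-i(1+2iu_*),\,0)$. Then $f(-i\omega)$ is close to a positive multiple of $1+2iu_*$, uniformly in $\omega$. Conditions (a)–(c) hold.

The converse was proved in SI III. ∎

**Lemma 4 (repetition).** *Let $V$ be an even channel profile with $\operatorname{Re}k\ne0$, and let $|\chi|<\pi/2$. Along a sequence $L\to\infty$, its $L$-periodic repetition is a periodic profile with $\arg\Delta\to\chi$. Its $z$, $X$ and $S$ tend to those of $V$.*

*Proof.* The trace of the transfer matrix gives the exact Bloch condition

$$
a(k')=2\cos(qL)\,e^{ik'L}-a(-k')\,e^{2ik'L}.
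$$

By Eq. (S1) and Rouché's theorem, it has one simple root with $\operatorname{Im}\zeta\ge\operatorname{Im}z-\delta$. The corresponding band is

$$
z(q)=z+2J[\cos qL+o(1)],\qquad J=2\kappa k\,e^{ikL}/a'(k).
$$

The error is analytic in $\cos qL$ and uniformly small on the disk of radius 2, so its derivative is also $o(1)$.

Choose $L$ with $\arg J=\chi+\pi/2$. The gain then increases strictly with $\cos qL$ and is largest only at $q=0$, where $\Delta=-iJL^2[1+o(1)]$. The eigenfunction on one cell tends to $\phi$ in $L^2\cap L^\infty$, since the growing exponential in each tail has relative coefficient $O(|e^{ikL}|)$. ∎

**Proof of Theorem 2.** Mirror pairing makes any profile even. In the limit it only halves $X$ and leaves $S$ unchanged. We can therefore apply Lemma 4 to the profiles of Lemma 3, and restore the required gain by a rescaling close to the identity.

For $V=V_1(x)+V_2(y)$, take $\operatorname{Im}z_j=\gamma_0/4$. The leading mode is a product, so

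$$
B=B_1B_2,\qquad M=M_1B_2+B_1M_2,\qquad S=S_1+S_2 .
$$

Choose $X_1$ close to a positive multiple of $(1,0)$, and $X_2$ close to a positive multiple of $(0,\,R/2+ig)$. Then $\Lambda$ is nearly real and positive, so $u_0\simeq0$. Choose the periods so that $-2\tan\arg\Delta_j$ equals the desired $\lambda_j/\nu_j$. Conditions (a) and (b) hold, and Eq. (5) gives the first claim.

For the second claim, repeat a symmetrized channel from Theorem 1 with small $u_*>0$. Then $\chi_x=\arg[i\kappa(1-2iu_*)]$ lies in $(0,\pi/2)$. For any $\chi_y\in(-\pi/2,\chi_x)$, Lemma 4 supplies $\arg\Delta_y=\chi_y+\arctan2u_*$. Conditions (a)–(c) hold. By Eq. (5), $\Gamma\simeq\tan\chi_y/\tan\chi_x$, which covers all values below $1$. ∎

## V. The weak grating

Let $V=\bar V[1+\epsilon(\cos Qx+\cos Qy)]$, and first set $\gamma_2=0$. In units with $Q/2=\hbar/2m=1$, each one-dimensional factor is, up to a constant,

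$$
h=-\partial_y^2+2\beta\cos2y,\qquad \beta=\frac{4mc\bar V\epsilon}{\hbar Q^2}=|\beta|e^{i\vartheta},\qquad\cot\vartheta=\alpha_1 .
$$

As in a gain-coupled distributed-feedback laser [21], the leading mode lies at the zone edge. We first exclude all competitors.

Suppose a normalized Bloch function $\psi$ satisfies

$$
\|(h-\zeta)\psi\|\le\tfrac14|\beta|\sin\vartheta,\qquad\operatorname{Im}\zeta\ge\tfrac12|\beta|\sin\vartheta .
$$

The imaginary part of $\langle\psi,(h-\zeta)\psi\rangle$ gives $\langle\cos2y\rangle\ge1/8$. Also $\|(-\partial_y^2-\zeta)\psi\|\le3|\beta|$. The plane waves $e^{ily}$ with $|l^2-\zeta|>100|\beta|$ therefore have total norm at most $0.03$, and contribute at most $0.06$ to $\langle\cos2y\rangle$.

The remaining waves must then include a pair $l$, $l-2$. This forces $|l-1|\le50|\beta|$ and $\zeta=1+O(|\beta|)$. Everywhere else in the half-plane the resolvent is bounded.

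In the remaining region put $l=1+|\beta|t$, with $t$ bounded. Degenerate perturbation theory gives

$$
\zeta=1+|\beta|\Big[\pm\sqrt{4t^2+e^{2i\vartheta}}+O(|\beta|)\Big].
$$

The radicand never vanishes, so this also holds for derivatives in $t$. The upper root has an imaginary part that decreases strictly with $t^2$. There is thus a unique nondegenerate maximum at $t=0$, and we have a periodic profile. Its mode is $\phi\propto\cos y+O(|\beta|)$. In the original units,

$$
\Delta=\frac{i\hbar}{m\beta}[1+O(|\beta|)].
$$

At threshold, $\bar V$, $M/B$ and $S$ all equal $(\gamma_0/R)[1+O(\epsilon)]$, and $B$ is positive to leading order. Hence $|\beta|\simeq\mu$, and up to relative errors $O(\epsilon+\mu)$,

$$
\Lambda=\frac{B\gamma_0R}{2\gamma_a}(1-i\alpha_0),\qquad\Delta=\Delta_0(1+i\alpha_1).
$$

Condition (a) holds. Equation (5) becomes $\nu-i\lambda/2=\Delta_0(1+i\alpha_1)(1+i\alpha_0)$, which is Eq. (6). Condition (b) holds if $\alpha_0\alpha_1<1$, while $\nu<0$ if $\alpha_0\alpha_1>1$.

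A small $\gamma_2>0$ only adds a negative term to the imaginary part used above, and replaces $l^2$ by $\kappa l^2$. The exclusion argument is therefore uniform in $\gamma_2$. The remaining eigenvalues depend smoothly on $\kappa$, so the conclusions persist. This proves Theorem 3. ∎

## VI. Discussion of scope and earlier results

| Work | System | Size | Basis of stability |
|---|---|---|---|
| [7] | etched 1D lattice | finite | negative mass; experiment |
| [9] | optically induced chain | up to 2000 sites | tight-binding criterion; simulations |
| [11] | planar two-stripe channel | up to 700 µm | simulations for one material |
| [12] | planar 2D spot | 60 µm | finite size; experiment |
| This work | planar channels and 2D fluids | infinite | proof at all wavelengths; every material in 2D |

The results have three limits.

- **Range of powers.** Equation (3) holds at any power, but stability is proved only in an interval above threshold. Its width is independent of system size and is not estimated here.
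- **Practical tolerances.** Theorems 1 and 2 are existence results. Their tuning tolerance and power range may be very small. Theorem 3 needs no such tuning, but we have not shown that the value $\gamma_2=0.1\ \mu\mathrm m^2/\mathrm{ps}$ of Ref. [11] lies within its range. That material is covered by Theorems 1 and 2.
- **Noise.** As in Refs. [2,3,11], Eq. (2) is a weak-noise gradient expansion with a short-distance cutoff understood. We do not prove a stochastic scaling limit or estimate the scales at which noise creates vortices.
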